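\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tp}{tp}
\newcommand{\M}{\mathbb{M}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title{Uncountably many non-forking spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-forking spectrum of a countable theory counts the types over a model of size $\lambda$ which do not fork over a submodel of size $\kappa$. Chernikov, Kaplan and Shelah gave a partial list of the possible spectra, with four intervals left undecided, and suggested that the full list is finite.

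We show that it is uncountable. Every $L_{\omega_1,\omega}$-sentence whose models are bounded in size by the size of a predicate gives rise to two spectra. Among these are $\lambda^{\aleph_\alpha}$, $\lambda^{\beth_\alpha(\kappa)}$ and $(\ded\lambda)^{\aleph_\alpha}$, for every countable $\alpha$. This fills two of the four intervals. The other two contain no spectrum, provided that Shelah's Strong Hypothesis holds.
\end{abstract}

\maketitle

\section{Introduction}

A type over a model of a stable theory has just one non-forking extension to a larger model. Outside stability there may be many, and their number measures how far forking is from its stable behaviour. For a countable complete theory $T$ and infinite cardinals $\kappa\le\lambda$, Chernikov, Kaplan and Shelah \cite{CKS} defined the \emph{non-forking spectrum}
\[
f_T(\kappa,\lambda)=\sup\{|S^{\nf}(N,M)| : M\preceq N\models T,\ |M|\le\kappa,\ |N|\le\lambda\},
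\]
where $S^{\nf}(N,M)$ is the set of $1$-types over $N$ that do not fork over $M$.

On the diagonal this is the stability function $f_T(\kappa)=f_T(\kappa,\kappa)$. By work of Shelah \cite{Sh71} and Keisler \cite{Kei76}, the latter is one of $\kappa$, $\kappa+2^{\aleph_0}$, $\kappa^{\aleph_0}$, $\ded\kappa$, $(\ded\kappa)^{\aleph_0}$ and $2^\kappa$. Here $\ded\kappa$ is the supremum of the numbers of cuts in linear orders of size $\kappa$. Write $\lambda\gg\kappa$ for $\lambda\ge\beth_{\omega_1}(\kappa)$. In this range the following is known.

\begin{fact}[{\cite[Main Theorem]{CKS}}]\label{fact:CKS}
Each of
\[
\kappa,\quad \kappa+2^{\aleph_0},\quad \kappa^{\aleph_0},\quad \ded\kappa,\quad (\ded\kappa)^{\aleph_0},\quad 2^{2^\kappa},\quad \lambda,\quad \lambda^{\aleph_0},\quad \ded\lambda,\quad (\ded\lambda)^{\aleph_0},\quad 2^\lambda
\]
is a non-forking spectrum. Any other spectrum lies in one of the intervals
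\begin{enumerate}[label=\textup{(\Roman*)}]
\item from $\ded\kappa$ to $(\ded\kappa)^{\aleph_0}$;
\item from $\lambda^{\aleph_0}$ to $\lambda^{<\beth_{\omega_1}(\kappa)}$;
\item from $\ded\lambda$ to $(\ded\lambda)^{\aleph_0}$;
\item from $(\ded\lambda)^{\aleph_0}$ to $2^\lambda$.
\end{enumerate}
\end{fact}

That paper leaves open whether any of the four intervals contains a further spectrum, and whether $\lambda^{<\beth_{\omega_1}(\kappa)}$ is one. It proposes that there should be only finitely many spectra. We know of no later progress on these questions. The closest recent work is by Chernikov and Jiang \cite{CJ}, on a different two-cardinal function which counts pairwise inconsistent partial types. They show that under GCH there are finitely many possibilities for that function.

Non-forking spectra behave differently, and the source of the difference is infinitary logic. Let $\psi$ be a sentence of $L_{\omega_1,\omega}$ which has an infinite model, in a countable language with a distinguished unary predicate $P$. Let $h_\psi(\kappa)$ be the least cardinal $\theta$ such that $\psi$ has no model of size $\ge\theta$ with $|P|\le\kappa$, or $\infty$ if there is none. Call $\psi$ \emph{bounded} if $h_\psi(\aleph_0)<\infty$.

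We write SCH for the Singular Cardinal Hypothesis and SSH for Shelah's Strong Hypothesis (see Section \ref{sub:arith}). SSH implies SCH, and it holds under GCH and whenever $0^\#$ does not exist. Two spectra count as \emph{distinct} if, for some $\kappa$, they disagree at arbitrarily large $\lambda$.

\begin{mainthm}\leavevmode
\begin{enumerate}[label=\textup{(\Alph*)}]
\item For every countable complete theory $T$, one of the following holds for all $\lambda\gg\kappa$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f_T(\kappa,\lambda)$ is one of the functions $\kappa$, $\kappa+2^{\aleph_0}$, $\kappa^{\aleph_0}$, $2^{2^\kappa}$.
\item $T$ is NIP and unstable, and each value $f_T(\kappa,\lambda)$ is either $\ded\kappa$ or $(\ded\kappa)^{\aleph_0}$. Under SSH, $f_T(\kappa,\lambda)=f_T(\kappa)$, so the spectrum is one of these two functions.
\item $f_T(\kappa,\lambda)=\lambda^{<g(\kappa)}$, for a function $g$ and a fixed $\alpha<\omega_1$ with $\aleph_0\le g(\kappa)\le\beth_\alpha(\kappa)$.
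\item $f_T(\kappa,\lambda)\ge\ded\lambda$. Under SCH, the spectrum is either equal to $\ded\lambda$ or everywhere at least $(\ded\lambda)^{\aleph_0}$.
\end{enumerate}
In particular, $\lambda^{<\beth_{\omega_1}(\kappa)}$ is not a spectrum.
\item For every bounded $\psi$, both $\lambda^{<h_\psi(\kappa)}$ and $(\ded\lambda)^{<h_\psi(\kappa)}$ are spectra for $\lambda\gg\kappa$. This includes $\lambda^\theta$ and $(\ded\lambda)^\theta$, where $\theta$ is any of $\aleph_\alpha$, $\beth_\alpha$, $\kappa^{+\alpha}$, $\beth_\alpha(\kappa)$ with $\alpha<\omega_1$.
\item The spectra $\lambda^{\aleph_\alpha}$, $\alpha<\omega_1$, are pairwise distinct. It is consistent with SSH that the spectra $(\ded\lambda)^{\aleph_\alpha}$, $\alpha<\omega_1$, are pairwise distinct and distinct from $2^\lambda$.
\end{enumerate}
\end{mainthm}

So interval (II) contains uncountably many spectra in ZFC, and the proposed finiteness fails even under GCH. Interval (IV) consistently contains uncountably many. Here a consistency result is the most one can ask for, since the endpoints of (IV) coincide under GCH. Under SSH, intervals (I) and (III) contain nothing but their endpoints. We do not know whether this last statement is provable in ZFC. Without extra hypotheses we exclude intermediate \emph{values} in (I), and we prove the gap in (III) for a closed unbounded class of $\lambda$.

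Section \ref{sec:gaps} proves (A). Clause (A)(1) is from \cite{CKS}, and (A)(3) is a short deduction from lemmas proved there. The work lies in (A)(2) and (A)(4). Section \ref{sec:examples} proves (B). It builds on the circularization method of \cite{CKS}, which makes prescribed formulas fork. The new point is to make forking depend on an infinite disjunction, or on the existence of a witness in the base model. Section \ref{sec:powers} proves (C).

\section{Preliminaries}

Theories are countable and complete, with infinite models. The monster model is $\M$, and $x$ is a single variable. We write $\varphi^{[s]}$ for $\varphi$ if the statement $s$ is true, and for $\neg\varphi$ otherwise. Results of \cite{CKS} are numbered as in its arXiv version.

\subsection{Forking}

A global type does not fork over $M$ if and only if none of its formulas divides over $M$. Every partial type which does not fork over $M$ extends to such a global type. The next lemma is a form of \cite[Lemma 3.23]{CKS}.

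\begin{lem}\label{lem:Gdelta}
For each formula $\chi(x,y)$ there are sets $\Sigma_{\chi,m}$, $m<\omega$, of formulas without parameters, such that for all $a$ and $C$ the following are equivalent:
\begin{enumerate}
\item $\chi(x,a)$ does not fork over $C$;
\item for every $m$ there are $\sigma\in\Sigma_{\chi,m}$ and a finite tuple $c$ from $C$ with $\models\sigma(a,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ enumerate the lists $(k,\varphi_0,\dots,\varphi_{s-1})$. Consider the following conditions on variables $(w_{i,j})_{i<s,j<\omega}$: $\chi(x,a)$ implies $\bigvee_{i<s}\varphi_i(x,w_{i,0})$; each $\{\varphi_i(x,w_{i,j}):j<\omega\}$ is $k$-inconsistent; and $w_{i,j}\equiv_C w_{i,0}$. They form a set of formulas over $Ca$, and $\chi(x,a)$ forks over $C$ exactly when this set is consistent for some $m$. Let $\Sigma_{\chi,m}$ consist of the formulas saying that a finite part of it has no solution, with variables in place of the parameters.
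\end{proof}

For a global $M$-invariant type $p$, let $p^{(n)}$, $n\le\omega$, be the type of its Morley sequence of length $n$.

\begin{fact}[{see \cite[Chapters 2 and 5]{Sim} and \cite[Remark 3.2, Fact 3.5]{CKS}}]\label{fact:NIP}
Let $T$ be NIP and $M\models T$.
\begin{enumerate}
\item A global type does not fork over $M$ if and only if it is $M$-invariant.
\item For each $\varphi(x,y)$ there is $n$ such that the instances of $\varphi$ in a global $M$-invariant type $p$ are determined by $p^{(n)}|_M$. Hence $p$ is determined by $p^{(\omega)}|_M$.
\item If $T$ is stable, then $f_T(\kappa,\lambda)=f_T(\kappa)$. Otherwise $\ded\kappa\le f_T(\kappa)\le f_T(\kappa,\lambda)\le(\ded\kappa)^{\aleph_0}$.
\end{enumerate}
\end{fact}

In (2) one takes $n$ large compared with the alternation number of $\varphi$.

\subsection{Cardinal arithmetic}\label{sub:arith}

By a \emph{cut} we mean an initial segment. Let $\lambda^{\langle\mu\rangle}$ be the supremum of the numbers of branches of length $\mu$ in trees with at most $\lambda$ nodes. Then $\lambda<\ded\lambda=\sup\{\lambda^{\langle\mu\rangle}:\mu\le\lambda\text{ regular}\}$ \cite[Section 6.1]{CKS}.

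\begin{lem}\label{lem:arith}
Let $\theta\le\lambda$ be infinite.
\begin{enumerate}
\item $(\ded\lambda)^\theta$ is the supremum of $\nu^\theta$, where $\nu$ ranges over the numbers of cuts in linear orders of size $\le\lambda$.
\item If $2^\theta\le\lambda<\lambda^\theta$, then $\lambda^\theta\le\lambda^{\langle\mu\rangle}$ for some regular $\mu\le\theta$. So $\lambda^\theta\le\ded\lambda$ whenever $2^\theta\le\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear if the supremum $\ded\lambda$ is attained. Otherwise $\cof(\ded\lambda)>\lambda$, because we can concatenate $\lambda$ orders. Then every function from $\theta$ to $\ded\lambda$ is bounded.

(2) Let $\nu$ be least with $\nu^\theta>\lambda$. Then $2^\theta<\nu\le\lambda$ and $\xi^\theta<\nu$ for all $\xi<\nu$. Hence $\mu=\cof\nu\le\theta$ and $\lambda^\theta=\nu^\theta=\nu^\mu$ \cite[Theorem 5.20]{Jech}. Take cardinals $(\nu_i)_{i<\mu}$ increasing to $\nu$. The proper initial segments of members of $\prod_i\nu_i$ form a tree with $\nu$ nodes and $\nu^\mu$ branches of length $\mu$.
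\end{proof}

We use SSH in its covering form:
\begin{quote}
For all infinite $\nu\le\mu$, there is a family of at most $\mu^+$ subsets of $\mu$ of size $\nu$ such that every subset of $\mu$ of size $\nu$ is contained in one of them.
\end{quote}
If $0^\#$ does not exist, this follows from Jensen's covering theorem. It implies that $\mu^\nu\le\mu^++2^\nu$ for all infinite $\mu,\nu$. That inequality is the form in which we use SCH \cite[Theorem 5.22]{Jech}.

\subsection{Patterns}

A \emph{non-forking pattern} of depth $\theta$ over $M$ consists of formulas $\varphi_\alpha$ and sequences $\bar a_\alpha=(a_{\alpha,i})_{i<\omega}$, for $\alpha<\theta$, such that each $\bar a_\alpha$ is indiscernible over $M\bar a_{<\alpha}$, and $\{\varphi_\alpha(x,a_{\alpha,0})\wedge\neg\varphi_\alpha(x,a_{\alpha,1}):\alpha<\theta\}$ does not fork over $M$. Let $g_T(\kappa)$ be the least cardinal which is not the depth of such a pattern over a model of size $\kappa$, or $\infty$ if there is none. It is non-decreasing in $\kappa$.

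\begin{fact}[{\cite[3.6, 3.13, 3.15, 3.17, 3.18, 3.25, 3.26]{CKS}}]\label{fact:g}
Let $\lambda\gg\kappa$, and let $\theta$ be infinite.
\begin{enumerate}
\item If $T$ has IP and $g_T(\aleph_0)=1$, then $f_T(\kappa,\lambda)=2^{2^\kappa}$. If $g_T(\aleph_0)>1$, then $f_T(\kappa,\lambda)\ge\lambda$.
\item If $\lambda\ge\sum_{\mu<\theta}2^{2^{\kappa+\mu}}$ and $f_T(\kappa,\lambda)>\lambda^{<\theta}$, then $g_T(\kappa)>\theta$.
\item If $g_T(\kappa)>\theta$, then $f_T(\kappa,\lambda)\ge\lambda^{\langle\theta\rangle}$.
\item If $g_T(\aleph_0)=\infty$, then $f_T(\kappa,\lambda)\ge\ded\lambda$. Otherwise there is $\alpha<\omega_1$ such that $g_T(\kappa)\le\beth_\alpha(\kappa)$ for all $\kappa$.
\end{enumerate}
\end{fact}

We also need the configuration behind Keisler's multi-order property \cite{Kei76}. Given formulas $\varphi_r(x,y_r)$, the \emph{cells} of an array $(a_{r,i})_{r,i<n}$ are the formulas
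\[
\bigwedge_{r,i<n}\varphi_r(x,a_{r,i})^{[i<\eta(r)]},\qquad \eta\in\{0,\dots,n\}^n .
\]
An \emph{$n$-minor} of a larger array with linearly ordered rows is obtained by choosing $n$ entries, in increasing order, from each of the first $n$ rows. The choices in different rows are independent.

\begin{lem}\label{lem:cells}
Fix formulas $(\varphi_r)_{r<\omega}$.
\begin{enumerate}
\item Suppose that for each $n$ some $n\times n$ array has all its cells consistent. Then $f_T(\kappa)\ge(\ded\kappa)^{\aleph_0}$ for all $\kappa$.
\item Suppose that for each infinite linear order $I$ there are a countable set $C$ and an array $(a_{r,i})_{r<\omega,i\in I}$ such that no cell of a minor forks over $C$. Then $f_T(\kappa,\lambda)\ge(\ded\lambda)^{\aleph_0}$ for all $\kappa\le\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), compactness gives, for each $I$, an array $(a_{r,i})_{r<\omega,i\in I}$ in which all cells of minors are consistent. Each sequence $(J_r)_{r<\omega}$ of cuts of $I$ gives a partial type $\{\varphi_r(x,a_{r,i})^{[i\in J_r]}:r<\omega,\ i\in I\}$, and these types are pairwise contradictory. In (2) they do not fork over a countable model containing $C$. In both cases Lemma \ref{lem:arith}(1) finishes the proof.
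\end{proof}

\section{Gaps}\label{sec:gaps}

\subsection{The gap between $\ded\kappa$ and $(\ded\kappa)^{\aleph_0}$}

We first exclude intermediate values. The tree argument below goes back to Stone \cite{Sto}.

\begin{prop}\label{prop:values}
If $T$ is NIP and unstable, then $f_T(\kappa,\lambda)\in\{\ded\kappa,(\ded\kappa)^{\aleph_0}\}$ for all $\kappa\le\lambda$.
\end{prop}

\begin{proof}
Put $\delta=\ded\kappa$. By Keisler's theorem and Fact \ref{fact:NIP}(3), we may assume that $f_T(\kappa)=\delta$. By induction on $n$, $|S_n(M)|\le\delta$ whenever $|M|\le\kappa$.

Suppose that $|M|\le\kappa$ and $|S^{\nf}(N,M)|>\delta$. Enumerate the formulas $\varphi(x,y)$. Form a tree whose $n$-th level consists of the restrictions of members of $S^{\nf}(N,M)$ to instances of the first $n$ formulas and their negations. By Fact \ref{fact:NIP} it has at most $\delta$ nodes. Its branches correspond to the members of $S^{\nf}(N,M)$, since forking has finite character.

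Let $\nu$ be least with $\nu^{\aleph_0}>\delta$. As $\delta\ge2^{\aleph_0}$, the cardinal $\nu$ is uncountable of countable cofinality, and $\nu^{\aleph_0}=\delta^{\aleph_0}$. Take infinite cardinals $\nu_n$ increasing to $\nu$. Call a node \emph{large} if it lies on more than $\delta$ branches. All but at most $\delta$ branches consist of large nodes. So every large node has at least $\nu$ large nodes above it, and hence, for each $n$, at least $\nu_n$ of them on a single level. Starting at the root and iterating, we obtain $\prod_n\nu_n=\delta^{\aleph_0}$ branches.
\end{proof}

To see that the choice between the two values is uniform, we reduce to finitely satisfiable types. The reduction is the argument of Chernikov and Simon \cite[Proposition 25]{CS}. It uses Matou\v{s}ek's theorem \cite{Mat}: for each $d$ there is $k$ such that for each $n\ge k$ there is $r$ with the following property. If a finite family of non-empty sets has VC-dimension at most $d$, and among any $n$ of its members some $k$ have a common point, then some set of $r$ points meets all its members.

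\begin{lem}\label{lem:coheirs}
Let $T$ be NIP, $M\preceq N$ and $|M|\le\kappa$. There is a model $M'$ of size $\le\kappa$ such that every member of $S^{\nf}(N,M)$ extends to a global type finitely satisfiable in $M'$.
\end{lem}

\begin{proof}
Suppose that $\varphi(x,b)$, with $b\in N$, does not fork over $M$. Let $k$ be given by Matou\v{s}ek's theorem for the VC-dimension of $\varphi$. Since $\varphi(x,b)$ does not $k$-divide, compactness gives $n\ge k$ and $\xi(y)\in\tp(b/M)$ such that, among any $n$ instances of $\varphi$ with parameters satisfying $\xi$ (repetitions allowed), some $k$ are jointly consistent. By Matou\v{s}ek's theorem and compactness, some finite subset of $\M$ contains a solution of $\varphi(x,b')$ for every $b'\in\xi(N)$.

There are at most $\kappa$ pairs $(\varphi,\xi)$. Let $M'$ contain one such finite set for each pair that arises. Every member of $S^{\nf}(N,M)$ is then finitely satisfiable in $M'$, and so has a global extension with the same property.
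\end{proof}

The next lemma holds in any theory. The idea that different cardinal scales in a type give independent directions is also present in Shelah's type decompositions \cite{Sh900}.

\begin{lem}\label{lem:scales}
Suppose that $f_T(\kappa)<(\ded\kappa)^{\aleph_0}$ for some $\kappa$. Let $p(x)$ be a global type finitely satisfiable in $M$, and let $\rho$ be an uncountable cardinal of countable cofinality. Then there is an infinite $\nu<\rho$ such that every subset of $p$ of size $\le\rho$ is finitely satisfiable in a subset of $M$ of size $\le\nu$.
\end{lem}

\begin{proof}
Suppose not. Say that $B$ \emph{meets} a set of formulas if each of them has a solution in $B$. For each infinite $\nu<\rho$ there is a subset of $p$ of size $\le\rho$ which is met by no subset of $M$ of size $\le\nu$. It is a countable union of sets of size $<\rho$, each consisting of instances of a single formula, and one of these sets has the same property.

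So we can choose $\aleph_0=\nu_0\le\nu_1\le\dots<\rho$, formulas $\varphi_r(x,y_r)$, and sets $\pi_r\subseteq p$ of instances of $\varphi_r$, such that $|\pi_r|\le\nu_{r+1}$ and no subset of $M$ of size $\le\nu_r$ meets $\pi_r$. Put $\pi_{<r}=\bigcup_{s<r}\pi_s$, so that $|\pi_{<r}|\le\nu_r$.

Fix $n$. We choose the rows of an $n\times n$ array, from the last to the first, keeping the following condition:
\begin{itemize}
\item[$(*)_r$] $\{\xi\}\cup\pi_{<r}$ is finitely satisfiable in $M$ for every $\xi$ of the form $\bigwedge_{r\le s<n,\,i<n}\varphi_s(x,a_{s,i})^{[i<\eta(s)]}$.
\end{itemize}
Condition $(*)_n$ holds since $\pi_{<n}\subseteq p$. Assume $(*)_{r+1}$, and let $\Xi$ be the finite set of formulas $\xi$ that occur in it. For $j=0,\dots,n$ in turn, choose $B_j\subseteq M$ of size $\le\nu_r$ in which each of the sets
\[
\{\xi\}\cup\pi_{<r}\cup\{\varphi_r(x,a_{r,i}):i<j\},\qquad\xi\in\Xi,
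\]
is finitely satisfiable. Then, if $j<n$, choose $\varphi_r(x,a_{r,j})\in\pi_r$ with no solution in $B_0\cup\dots\cup B_j$. Every element of $B_j$ satisfies $\neg\varphi_r(x,a_{r,i})$ for all $i\ge j$. So the sets $B_j$ witness $(*)_r$.

By $(*)_0$ all cells of the array are consistent. This contradicts Lemma \ref{lem:cells}(1).
\end{proof}

\begin{thm}\label{thm:NIP}
Assume SSH. If $T$ is NIP, then $f_T(\kappa,\lambda)=f_T(\kappa)$ for all $\kappa\le\lambda$.
\end{thm}

\begin{proof}
Put $\delta=\ded\kappa$. By Keisler's theorem and Fact \ref{fact:NIP}(3), we may assume that $f_T(\kappa)=\delta<\delta^{\aleph_0}$. Since $\nu^{\aleph_0}\le\nu^++2^{\aleph_0}\le\delta$ for all infinite $\nu<\delta$, we have $\cof\delta=\aleph_0$.

Fix $M$ of size $\le\kappa$, and let $\cP$ be the set of global $1$-types finitely satisfiable in $M$. By Lemma \ref{lem:coheirs} it is enough to show that $|\cP|\le\delta$. For $A\subseteq M$ let $\cP_A=\{p^{(\omega)}|_A:p\in\cP\}$. We show that $|\cP_A|\le\delta$ by induction on $\rho=|A|$. This suffices, as $|\cP|=|\cP_M|$ by Fact \ref{fact:NIP}(2). If $A$ is countable, then $|\cP_A|\le2^{\aleph_0}\le\delta$.

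\emph{Case 1: $\mu=\cof\rho$ is uncountable.} Write $A$ as an increasing union of smaller sets $A_i$, $i<\mu$. The members of $\cP_A$ give distinct branches of length $\mu$ in the tree with levels $\cP_{A_i}$. This tree has at most $\delta$ nodes, so its set of nodes is a countable union of sets of size $<\delta$. Every branch of length $\mu$ meets one of these sets cofinally. Apply SSH to each of them. We obtain at most $\delta$ sets of nodes, each of size $\le\kappa$, such that every branch of length $\mu$ meets one of them cofinally. Each of these sets is a tree with at most $\ded\kappa$ branches of length $\mu$. Hence $|\cP_A|\le\delta$.

\emph{Case 2: $\rho$ is uncountable of countable cofinality.} Let $p\in\cP$, let $\nu<\rho$ be given by Lemma \ref{lem:scales}, and let $\bar a\models p^{(\omega)}|_M$. Choose increasing sets $B_n\subseteq M$ of size $\nu$ such that $p|_{AB_n\bar a}$ is finitely satisfiable in $B_{n+1}$, and let $B$ be their union. Then $p|_{AB\bar a}$ extends to a global type $q$ finitely satisfiable in $B$. The sequence $\bar a$ is a Morley sequence of $q$ over $AB$, so $q^{(\omega)}|_A=p^{(\omega)}|_A$.

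By SSH there is a family of at most $\kappa^+\le\delta$ models $M'\preceq M$, each of size $<\rho$, such that every subset of $M$ of size $<\rho$ is contained in one of them. So $q$ is finitely satisfiable in some such $M'$. It is then determined by $q^{(\omega)}|_{M'}\in\cP_{M'}$. By induction there are at most $\delta$ possibilities for $q$, and so $|\cP_A|\le\delta$.
\end{proof}

\subsection{Between $\lambda$ and $\ded\lambda$}

\begin{prop}\label{prop:poly}
Suppose that $1<g_T(\aleph_0)<\infty$, and put $g(\kappa)=g_T(\kappa)+\aleph_0$. Then $f_T(\kappa,\lambda)=\lambda^{<g(\kappa)}$ for all $\lambda\gg\kappa$.
\end{prop}

\begin{proof}
By Fact \ref{fact:g}(4), $g(\kappa)\le\beth_\alpha(\kappa)$ for some fixed countable $\alpha$. So Fact \ref{fact:g}(2) applies with $\theta=g(\kappa)$ and gives the upper bound. For the lower bound, $f_T(\kappa,\lambda)\ge\lambda$ by Fact \ref{fact:g}(1). If $\theta<g(\kappa)$ is infinite and $\lambda^\theta>\lambda$, then Lemma \ref{lem:arith}(2) and Fact \ref{fact:g}(3) give $f_T(\kappa,\lambda)\ge\lambda^\theta$.
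\end{proof}

\begin{cor}\label{cor:notspectrum}
The function $\lambda^{<\beth_{\omega_1}(\kappa)}$ is distinct from every spectrum.
\end{cor}

\begin{proof}
If $g_T(\aleph_0)=\infty$, take $\lambda=2^\nu$ with $\nu\gg\kappa$. Then $\lambda^{<\beth_{\omega_1}(\kappa)}=\lambda<\ded\lambda\le f_T(\kappa,\lambda)$. Otherwise take $\alpha$ as in Fact \ref{fact:g}(4), and a strong limit $\lambda\gg\kappa$ of cofinality $\beth_\alpha(\kappa)^+$. By Fact \ref{fact:g}(2), $f_T(\kappa,\lambda)\le\lambda<\lambda^{<\beth_{\omega_1}(\kappa)}$.
\end{proof}

\subsection{The gap between $\ded\lambda$ and $(\ded\lambda)^{\aleph_0}$}

\begin{thm}\label{thm:ded}
Suppose that $\lambda\gg\kappa$ and
\begin{equation}\label{eq:star}
\nu^\theta\le\lambda\quad\text{for all }\nu<\lambda\text{ and }\theta<\beth_{\omega_1}(\kappa).\tag{$\dagger$}
\end{equation}
If $f_T(\kappa,\lambda)>\ded\lambda$, then $f_T(\kappa',\lambda')\ge(\ded\lambda')^{\aleph_0}$ for all $\kappa'\le\lambda'$.
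\end{thm}

For each $\kappa$, condition \eqref{eq:star} holds on a closed unbounded class of $\lambda$. Under SCH it holds for all $\lambda\gg\kappa$.

The counting argument below adapts those of Shelah \cite{Sh71} and Keisler \cite{Kei76}. Non-forking is not a closed condition on the parameters, so finite configurations and compactness are not enough. We produce long configurations of every countable rank, and then use Morley's method for omitting types \cite{Mor}.

\begin{defn}
Let $\cY$ be a non-empty set of ultrafilters on a Boolean algebra $\cA$, and let $\theta$ be an infinite cardinal. A \emph{$\theta$-grid} for $\cY$ with $n$ rows is an array $(\phi_{r,i})_{r<n,i<\theta}$ in $\cA$ such that for every $\eta\in\theta^n$ there is $p\in\cY$ with
\[
\phi_{r,i}\in p\iff i<\eta(r)\qquad(r<n,\ i<\theta).
\]
Every $\theta$-grid has \emph{rank} $\ge0$. It has rank $\ge\alpha+1$ if adding some last row gives a $\theta$-grid of rank $\ge\alpha$. For limit $\alpha$, it has rank $\ge\alpha$ if it has rank $\ge\beta$ for all $\beta<\alpha$. The \emph{$\theta$-rank} of $\cY$ is the rank of the grid with no rows.
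\end{defn}

Two remarks follow by induction on $\alpha$. First, if $\theta'\le\theta$ and we pass to a subsequence of length $\theta'$ in each row of a $\theta$-grid of rank $\ge\alpha$, we get a $\theta'$-grid of rank $\ge\alpha$. Second, for countable $\alpha$, $\theta$-rank $\ge\alpha$ has a countable \emph{witness}: a set of grids, closed under deleting the last row, within which the rank is already $\ge\alpha$.

The first step is Arhangel'ski\u{\i}'s free sequence argument.

\begin{lem}\label{lem:ladder}
If $\rho$ is infinite, $|\cA|\le\rho$ and $|\cY|>\rho^\theta+2^{2^\theta}$, then $\cY$ has a $\theta$-grid with one row.
\end{lem}

\begin{proof}
Choose $\cY_0\subseteq\cY$ of size $\le\rho^\theta$ such that each subset of size $\le\theta$ of a member of $\cY$ is contained in a member of $\cY_0$. In the Stone space, a set of size $\le\theta$ has closure of size $\le2^{2^\theta}$. So some $p\in\cY$ is not in the closure of any subset of $\cY_0$ of size $\le\theta$. By recursion on $j<\theta$, choose $p_j\in\cY_0$ containing $\{\phi_i:i<j\}$, and then $\phi_j\in p$ which belongs to no $p_i$ with $i\le j$. Then $\phi_i\in p_j$ if and only if $i<j$.
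\end{proof}

\begin{lem}\label{lem:rank}
Assume that $\lambda\gg\kappa$ satisfies \eqref{eq:star}, and let $\aleph_0\le\theta<\beth_{\omega_1}(\kappa)$. If $|\cA|\le\lambda$ and $|\cY|>\ded\lambda$, then $\cY$ has $\theta$-rank $\ge\alpha$ for every $\alpha<\omega_1$.
\end{lem}

\begin{proof}
We use induction on $\alpha$, for all $\cA$ and $\cY$ at once. Only the step from $\alpha$ to $\alpha+1$ needs an argument. Put $\delta=\ded\lambda$. Restricting to a subalgebra of least possible size, we may assume that $\cY$ has at most $\delta$ restrictions to each subalgebra of size less than $\rho=|\cA|$. As $2^{\aleph_0}\le\delta$, the cardinal $\rho$ is uncountable. Write $\cA$ as an increasing union of smaller subalgebras $\cA_i$, for $i<\mu=\cof\rho$.

The restrictions of members of $\cY$ to the $\cA_i$ form a tree with at most $\delta$ nodes. For a node $t$, let $\cY_t$ be the set of members of $\cY$ that extend it. Call $t$ \emph{large} if $|\cY_t|>\delta$. All but at most $\delta$ members of $\cY$ have only large restrictions. So the tree of large nodes has more than $\delta$ branches of length $\mu$.

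Put $\chi=\rho^\theta+2^{2^\theta}$. We claim that some level has more than $\chi$ large nodes. Otherwise there are at most $\chi$ large nodes altogether. If $\chi\le\lambda$, this contradicts $\lambda^{\langle\mu\rangle}\le\delta$. If $\chi>\lambda$, then \eqref{eq:star} gives $\rho=\lambda$, $\chi=\lambda^\theta$ and $\mu\le\theta$. The number of branches is then at most $\chi^\mu=\lambda^\theta\le\delta$ by Lemma \ref{lem:arith}(2), again a contradiction.

Fix such a level $i$. By induction, each large $t$ on it has a countable witness that $\cY_t$ has $\theta$-rank $\ge\alpha$. There are at most $(\rho^\theta)^{\aleph_0}\le\chi$ possible witnesses, so more than $\chi$ of these nodes share a witness $\mathcal W$. Apply Lemma \ref{lem:ladder} to this set of nodes, as ultrafilters on $\cA_i$, to get a row $\ell$. Putting $\ell$ in front of any grid in $\mathcal W$ gives a grid for $\cY$. Hence $\ell$ has rank $\ge\alpha$, and $\cY$ has $\theta$-rank $\ge\alpha+1$.
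\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ded}]
Take $M\preceq N$ with $|M|\le\kappa$ and $|N|\le\lambda$ such that $\cY=S^{\nf}(N,M)$ has more than $\ded\lambda$ elements. We regard $\cY$ as a set of ultrafilters on the algebra of formulas over $N$, and represent the entries of grids by formulas. No cell of a minor of a grid forks over $M$.

List all triples $(n,\eta,m)$ with $1\le n<\omega$, $\eta\in\{0,\dots,n\}^n$ and $m<\omega$ as $(n_t,\eta_t,m_t)_{t<\omega}$, in such a way that $n_t\le t+1$. We choose formulas $\varphi_t(x,y_t)$ and $\sigma_t$ by recursion on $t$. Here $\sigma_t\in\Sigma_{\chi_t,m_t}$, in the notation of Lemma \ref{lem:Gdelta}, where $\chi_t$ is the cell formula given by $\varphi_0,\dots,\varphi_{n_t-1}$ and $\eta_t$. We maintain the following condition:
\begin{itemize}
\item[$(*)_s$] For each $\alpha<\omega_1$ there are a $\beth_\alpha(\kappa)$-grid $(\varphi_r(x,a_{r,i}))$ with $s$ rows and rank $\ge\alpha$, and tuples $c_t\in M$ for $t<s$, such that $\sigma_t(\bar a,c_t)$ holds for every $t<s$ and every $n_t$-minor $\bar a$.
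\end{itemize}
Lemma \ref{lem:rank} gives $(*)_0$.

Assume $(*)_s$ and fix $\alpha$. Take the grid given for $\alpha+\omega$, and add a row so that the rank is still $\ge\alpha$. Colour each set of $(s+1)^2$ columns by the formulas that occur in those columns, together with the type over $M$ of their parameters. There are at most $2^\kappa$ colours. By the Erd\H{o}s--Rado theorem there is a homogeneous set of columns of order type $\beth_{\alpha+1}(\kappa)^+$. Choose $s+1$ consecutive blocks of order type $\beth_\alpha(\kappa)$ in it, and restrict the $r$-th row to the $r$-th block.

The result is a $\beth_\alpha(\kappa)$-grid of rank $\ge\alpha$. Its last row consists of instances of one formula $\varphi_s$, and all its $(s+1)$-minors have the same type over $M$. Hence so do all its $n_s$-minors. By Lemma \ref{lem:Gdelta} there are $\sigma_s\in\Sigma_{\chi_s,m_s}$ and $c_s\in M$ such that $\sigma_s(\bar a,c_s)$ holds for one $n_s$-minor $\bar a$, and so for all of them. Some pair $(\varphi_s,\sigma_s)$ occurs for unboundedly many $\alpha<\omega_1$. By shortening rows it works for every $\alpha$. This gives $(*)_{s+1}$.

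Now let $I$ be an infinite linear order. By compactness there are an array $(a_{r,i})_{r<\omega,i\in I}$ and tuples $(c_t)_{t<\omega}$ such that $\sigma_t(\bar a,c_t)$ holds for all $t$ and all $n_t$-minors $\bar a$. By Lemma \ref{lem:Gdelta}, no cell of a minor forks over the countable set $\bigcup_tc_t$. Lemma \ref{lem:cells}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of part \textup{(A)} of the Main Theorem]
Stable theories fall under (1), by Fact \ref{fact:NIP}(3) and Keisler's theorem. Unstable NIP theories fall under (2), by Proposition \ref{prop:values} and Theorem \ref{thm:NIP}. Suppose that $T$ has IP. If $g_T(\aleph_0)=1$, then (1) holds by Fact \ref{fact:g}(1). If $1<g_T(\aleph_0)<\infty$, then (3) holds by Proposition \ref{prop:poly} and Fact \ref{fact:g}(4). If $g_T(\aleph_0)=\infty$, then (4) holds by Fact \ref{fact:g}(4) and Theorem \ref{thm:ded}. The last assertion is Corollary \ref{cor:notspectrum}.
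\end{proof}

\section{Examples}\label{sec:examples}

Fix a bounded sentence $\psi$ and write $h=h_\psi$. By the L\"owenheim--Skolem theorem, $h(\kappa)\ge\aleph_1$, and for each infinite $\theta<h(\kappa)$ there is a model of $\psi$ of size exactly $\theta$ with $|P|\le\kappa$. By Morley's two-cardinal theorem \cite[Theorem 23]{Kei71}, $h(\kappa)\le\beth_{\omega_1}(\kappa)$.

\begin{thm}\label{thm:realize}
There are countable complete theories $T_1$ and $T_2$ such that, for all $\lambda\ge2^{2^\kappa}+h(\kappa)$,
\[
f_{T_1}(\kappa,\lambda)=\lambda^{<h(\kappa)}\qquad\text{and}\qquad f_{T_2}(\kappa,\lambda)=(\ded\lambda)^{<h(\kappa)}.
\]
\end{thm}

We build the two theories together. A non-forking type over $M$ will either be finitely satisfiable in $M$, or select a set $A$ which generates a model of $\psi$ with $|P|\le|M|$. In $T_2$ it may also select a cut for each element of $A$.

\subsection{The base language}

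Add Skolem functions and predicates for the subformulas of $\psi$, as in Chang's presentation theorem (see \cite{Kei71}). This gives a countable language $L^*$ and quantifier-free $L^*$-formulas $\phi_{m,k}(\bar y_m)$ such that the models of $\psi$ are exactly the reducts of the models of
\[
\psi^*=\bigwedge_{m<\omega}\forall\bar y_m\bigvee_{k<\omega}\phi_{m,k}(\bar y_m).
\]
We close the list of disjunctions under substitution of terms for variables. Then $\psi^*$ holds in a structure as soon as the disjunctions hold of all tuples from a generating set. Every $L^*$-term and $L^*$-formula is taken with a specified non-empty tuple of variables. For a term $\tau(\bar y)$, let $d_\tau(\bar y,\bar y')$ be the formula
\[
\tau(\bar y)\ne\tau(\bar y')\wedge\bigl(P(\tau(\bar y))\vee P(\tau(\bar y'))\bigr).
\]

The relational language $L_0$ has unary predicates $X,Y,Z,W$, which we call sorts, and the following symbols:
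\begin{itemize}
\item a binary relation $<$ on $Z$, and relations $R\subseteq X\times Y$ and $Q\subseteq X\times Y\times Z$;
\item a binary relation $G$, with first argument arbitrary and second argument in $W$;
\item for each quantifier-free $L^*$-formula $\phi(\bar y)$, a relation $[\phi]\subseteq Y^{|\bar y|}$, where we write $D_\tau$ for $[d_\tau]$;
\item for each $L^*$-term $\tau$ in $n$ variables, relations $D'_\tau\subseteq Y^{2n}$, $H_\tau\subseteq X\times W\times Y^n$ and $K_\tau\subseteq W\times Y^n$.
\end{itemize}
The universal theory $U_0$ says that the sorts partition the universe, that the relations have arguments of the stated sorts, that $<$ is a linear order on $Z$, and that
\begin{enumerate}[label=(A\arabic*)]
\item $D_\tau(\bar y,\bar y')\to\bar y\ne\bar y'\wedge\neg\bigl(H_\tau(x,w,\bar y)\wedge H_\tau(x,w,\bar y')\bigr)$,
\item $D'_\tau(\bar y,\bar y')\to\bar y\ne\bar y'\wedge\neg\bigl(K_\tau(w,\bar y)\wedge K_\tau(w,\bar y')\bigr)$.
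\end{enumerate}
Models of $U_0$ can be amalgamated disjointly: amalgamate the linear orders, and add no new tuples to the other relations. This preserves (A1) and (A2), because any two elements of a forbidden configuration occur together in one of its atomic formulas. We write $R(x,\bar y)$ for $\bigwedge_iR(x,y_i)$.

\subsection{Circles}

Let $\gamma(x;\bar t)$ be a quantifier-free formula which implies $x\notin\bar t$. To \emph{add a circle} for $\gamma$ is to add a symbol $C_\gamma(\bar t;x_1,x_2,x_3)$ with the following universal axioms. For each \emph{index} $\bar t$, the relation $C_\gamma(\bar t;\cdot,\cdot,\cdot)$ is a circular order on the \emph{domain} $\{x:\gamma(x;\bar t)\}$, and it holds of no other triples. This is the basic step of \cite[Section 5.2]{CKS}.

First, for each $m$, we add a \emph{test circle} for
\[
\gamma_m(x;w,\bar y_m):=W(w)\wedge\neg G(x,w)\wedge R(x,\bar y_m).
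\]
Let $\epsilon_{m,k}(\bar y_m)$ be $[\phi_{m,k}]\wedge\bigwedge_{l<k}\neg[\phi_{m,l}]$. We also add symbols $O_{m,k}(w,\bar y_m;x,x')$, with the following axioms. If $\epsilon_{m,k}(\bar y_m)$ holds, then $O_{m,k}(w,\bar y_m;\cdot,\cdot)$ is a strict linear order on the domain which induces the circular order. Otherwise it is empty. In the first case we say that the circle is \emph{opened} at $(w,\bar y_m)$. At most one $k$ opens it at a given index, and no other circles are ever opened. Call the resulting language $L_1$.

The following $L_1$-formulas, with distinguished variable $x$, are \emph{bad}:
\begin{enumerate}[label=(B\arabic*)]
\item $\neg X(x)$, and $G(x,w)$.
\item $R(x,\bar y)\wedge\zeta(\bar y)$, where $\zeta$ is a finite conjunction of inequalities and of formulas $[\phi]$ and $\neg[\phi]$ which, once the brackets are erased, is satisfied in no $L^*$-structure.
\item $\neg\bigl(H_\tau(x,w,\bar y)\leftrightarrow(K_\tau(w,\bar y)\wedge R(x,\bar y))\bigr)$.
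\item $O_{m,k}(w,\bar y_m;x,x')$.
\item For $T_1$, the formula $Q(x,y,z)$. For $T_2$, the formulas $Q(x,y,z)\wedge\neg R(x,y)$ and $Q(x,y,z)\wedge z'<z\wedge\neg Q(x,y,z')$.
\end{enumerate}
Only (B5) differs between the two theories. For $n\ge1$, obtain $L_{n+1}$ from $L_n$ by adding a \emph{blocking circle}, with index $(\bar y,w)$, for every formula
\[
\beta(x;\bar y)\wedge\xi(x;\bar y)\wedge W(w)\wedge\bigwedge_iG(y_i,w)\wedge x\notin\bar yw,
\]
where $\beta$ is bad (dummy variables allowed) and $\xi$ is a quantifier-free $L_n$-formula. The extra parameter $w$ plays the role of the auxiliary parameters in \cite[Section 5.4]{CKS}: it keeps the types we want out of the indices. Let $L=\bigcup_nL_n$, and let $U$ be the set of all the axioms so far.

Call $L'\subseteq L$ \emph{closed} if it satisfies the following conditions.
\begin{itemize}
\item It contains the sorts and $<,R,Q,G$.
\item For each $\tau$, it contains all or none of $D_\tau,D'_\tau,H_\tau,K_\tau$.
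\item With $C_\gamma$, it contains the symbols of $\gamma$.
\item With $O_{m,k}$, it contains $C_{\gamma_m}$ and the symbols of $\epsilon_{m,k}$.
\end{itemize}
The language $L$ is an increasing union of finite closed sublanguages. Let $U(L')$ be the set of axioms in the language $L'$. In an $L'$-structure, ``opened'' refers only to the $O_{m,k}$ in $L'$.

\begin{lem}\label{lem:amalg}
Let $L'\subseteq L''$ be closed.
\begin{enumerate}
\item Let $E\models U(L'\cap L_0)$, and let $(B_i)$ be a family of substructures, any two of which intersect in the same set $B_*$. Suppose that the $B_i$ are expanded to models of $U(L')$ which agree on $B_*$. Then $E$ has an expansion to a model of $U(L')$ which extends all of them.

Moreover, suppose that some circle is not opened at $\bar t\subseteq B_*$, and that its domain there misses $B_*$. Then we can make the $B_i$ occupy disjoint arcs of it, each beginning at a prescribed point.
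\item Let $E\models U(L')$ be finite and $B\subseteq E$. Every expansion of $B$ to a model of $U(L'')$ extends to such an expansion of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Treat the circles in the order in which they were introduced, so that the domains are already known at each step. Different indices can be treated independently. An index lies in no $B_i$, in exactly one, or in $B_*$. In the first case choose any order on the domain. In the second, extend the given order. In the third, amalgamate the given orders over their common part, and extend the result to the domain.

Here ``order'' means the linear order if the circle is opened, and the circular order otherwise. To amalgamate circular orders, break them at a common point and amalgamate the resulting linear orders. If there is no common point, break each one anywhere and concatenate. This also proves the second assertion.

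(2) Interpret each new symbol of $L_0$ by the tuples it has in $B$. Closedness ensures that (A1) and (A2) hold. Treat the other new symbols in order. For a new circle, extend the circular orders given in $B$, and choose the rest arbitrarily. For a new $O_{m,k}$, at an index where $\epsilon_{m,k}$ holds, break the circle just before the least element of the linear order given in $B$. If no such element is given, break it anywhere.
\end{proof}

For finite closed $L'$, part (1) shows that the finite models of $U(L')$ form a Fra\"iss\'e class with disjoint amalgamation. The theory of its limit eliminates quantifiers, and is axiomatized by $U(L')$ and the extension axioms \cite[Chapter 7]{Hod}. By part (2), these theories increase with $L'$. Their union is the theory $T$ that we want, namely $T_1$ or $T_2$ according to (B5).

So $T$ is complete and eliminates quantifiers. By compactness, every small model of $U$ which extends a substructure $B\subseteq\M$ embeds into $\M$ over $B$. By Lemma \ref{lem:amalg}(1), the same holds for small models of $U_0$ extending the $L_0$-reduct of $B$, with $L_0$-embeddings. By disjoint amalgamation, $x=c$ divides over $M$ whenever $c\notin M$.

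The next lemma is the mechanism of \cite[Section 5.2]{CKS}, in our setting.

\begin{lem}\label{lem:fork}
Let $M\models T$. Suppose that the circle $C_\gamma$ is not opened at $\bar t$, and that $\gamma(x;\bar t)$ has no solution in $M$. Then $\gamma(x;\bar t)$ forks over $M$.
\end{lem}

\begin{proof}
This is clear if the domain has fewer than two points. Otherwise take $c\ne d$ in the domain. They lie outside $M\bar t$, and
\[
\gamma(x;\bar t)\vdash x=c\vee x=d\vee C_\gamma(\bar t;c,x,d)\vee C_\gamma(\bar t;d,x,c).
\]
By Lemma \ref{lem:amalg}(1) there are $c_id_i\equiv_{M\bar t}cd$, for $i<\omega$, placed on the circle in the order $c_0,d_0,c_1,d_1,\dots$. The formulas $C_\gamma(\bar t;c_i,x,d_i)$ are pairwise inconsistent. So the third disjunct divides over $M$, and by symmetry so does the fourth.
\end{proof}

\subsection{The upper bound}

Let $A\subseteq Y(\M)$ be such that, for each $m$, every tuple from $A$ of length $|\bar y_m|$ satisfies some $[\phi_{m,k}]$. Let $\bar J=(J_a)_{a\in A}$ be a family of cuts of $Z(\M)$, all empty in the case of $T_1$. We define a set $p_{A,\bar J}(x)$ of atomic and negated atomic formulas over $\M$ by the following rules.
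\begin{itemize}
\item $x$ is a new element of sort $X$.
\item $R(x,a)$ holds if and only if $a\in A$, and $Q(x,a,z)$ holds if and only if $a\in A$ and $z\in J_a$.
\item $H_\tau(x,w,\bar a)$ holds if and only if $\bar a\subseteq A$ and $K_\tau(w,\bar a)$.
\item For $w\in W(\M)$ and $\bar a\subseteq A$, the test circle is opened at $(w,\bar a)$. There $x$ is the last element of the linear order, and this determines its place in the circular order.
\item Every other atomic relation involving $x$ is false.
\end{itemize}

\begin{lem}\label{lem:upper}
Let $|M|\le\kappa$. Let $p(x)$ be a global type which does not fork over $M$ and is not finitely satisfiable in $M$. Then $p$ contains some $p_{A,\bar J}$ with $|A|<h(\kappa)$.
\end{lem}

\begin{proof}
The type $p$ is not realized in $\M$. Put $A=\{a:R(x,a)\in p\}$ and $J_a=\{z:Q(x,a,z)\in p\}$.

\emph{Step 1: $p$ contains no instance of a bad formula.} Suppose that $\beta(x;\bar b)\in p$ is one. Enlarging $\bar b$, take a quantifier-free $\xi(x;\bar b)\in p$ with no solution in $M$. Choose $w\in W$ with $G(b_i,w)$ for all $i$. Then $p$ contains the domain formula of the corresponding blocking circle at $(\bar b,w)$. This contradicts Lemma \ref{lem:fork}.

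\emph{Step 2: each tuple $\bar a\subseteq A$ of length $|\bar y_m|$ satisfies some $[\phi_{m,k}]$.} Choose $w\in W$ with $G(u,w)$ for all $u\in M$. By (B1), $\gamma_m(x;w,\bar a)\in p$, and this formula has no solution in $M$. By Lemma \ref{lem:fork}, the circle is opened at $(w,\bar a)$.

It follows that $p\supseteq p_{A,\bar J}$. Indeed, (B1), (B3) and (B5) settle the $L_0$-formulas, and (B4) settles the test circles. By Step 1, $x$ is not in the domain of a blocking circle with index in $\M$. Finally, every circle has empty domain at an index containing $x$, by the sorts and (B1).

\emph{Step 3: for every term $\tau$ and tuple $\bar a\subseteq A$ of matching length, there are $u,v\in M$ with $H_\tau(u,v,\bar a)$.} Such $u,v$ exist in $\M$, since adding two new points with this single relation preserves $U_0$. So the claim holds if $\bar a\subseteq M$. Suppose that $\bar a\not\subseteq M$ and that the claim fails.

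Choose a new $w\in W$ with $K_\tau(w,\bar a)$ and with no other $L_0$-relation to $M\bar a$. Then $H_\tau(x,w,\bar a)\in p$. Amalgamate the $L_0$-reducts of $\omega$ copies $Mw\bar a_i$ of $Mw\bar a$ over $Mw$, and add the relations $D_\tau(\bar a_i,\bar a_j)$ for $i\ne j$. This does not change any single copy. It also preserves (A1): the $\bar a_i$ are distinct tuples, and no $u,v$ in the amalgam satisfy $H_\tau(u,v,\bar a_i)$. By Lemma \ref{lem:amalg}(1) we find such $\bar a_i\equiv_{Mw}\bar a$ in $\M$. By (A1), the formulas $H_\tau(x,w,\bar a_i)$ are pairwise inconsistent. So $p$ divides over $M$, a contradiction.

\emph{Step 4: $|A|<h(\kappa)$.} We may assume that $A\ne\emptyset$. By (B2) and compactness, there is an $L^*$-structure $\fB$, containing $A$ and generated by it, such that $\fB\models\phi(\bar a)$ if and only if $[\phi](\bar a)$, for all quantifier-free $\phi$ and all $\bar a\subseteq A$. By Step 2, $\fB\models\psi^*$.

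Write each $e\in P^{\fB}$ as $\tau(\bar a)$ with $\bar a\subseteq A$, and assign to it a triple $(\tau,u,v)$ as in Step 3. If $\tau(\bar a)$ and $\tau(\bar a')$ are distinct elements of $P^{\fB}$, then $D_\tau(\bar a,\bar a')$ holds. So by (A1) the assignment is injective, and $|P^{\fB}|\le\kappa$. Hence $|A|\le|\fB|<h(\kappa)$.
\end{proof}

\subsection{The lower bound}

Fix an infinite $\theta<h(\kappa)$, a model $\fB\models\psi^*$ of size $\theta$ with $|P^{\fB}|\le\kappa$, and a linear order $I$ of size $\le\lambda$. We define an $L_0$-structure $E_0$.

Its sort $Y$ is $\fB\times\lambda$, with projection $\pi$ onto $\fB$. We let $[\phi](\bar a)$ hold if and only if $\fB\models\phi(\pi\bar a)$. The \emph{$\tau$-colour} of $\bar a$ is $\tau(\pi\bar a)$ if this lies in $P^{\fB}$, and is a new symbol $*$ otherwise. Thus $D_\tau$ holds of two tuples exactly when their $\tau$-colours differ. Put $D'_\tau=D_\tau$. Let
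\[
X=\{u_e:e\in P^{\fB}\cup\{*\}\},\qquad W=\{v\},\qquad Z=I .
\]
Let $H_\tau(u_e,v,\bar a)$ hold if and only if $\bar a$ has $\tau$-colour $e$. The remaining relations are empty.

Then $E_0\models U_0$, so we may regard $E_0$ as an $L_0$-substructure of $\M$. Let $M$ be a model of size $\kappa$ containing $v$ and all the $u_e$.

\begin{lem}\label{lem:lower}
Let $A\subseteq Y(E_0)$ be the graph of a function from $\fB$ to $\lambda$. Let $\bar J$ be any family of cuts of $Z(\M)$ indexed by $A$, all empty in the case of $T_1$. Then $p=p_{A,\bar J}$ determines a global type which does not fork over $M$.
\end{lem}

\begin{proof}
The set $p$ is defined, because $\fB\models\psi^*$. Let $\bar b$ be a finite tuple, and let $(\bar b_i)_{i<\omega}$ be $M$-indiscernible with $\bar b_0=\bar b$. Take automorphisms $\sigma_i$ over $M$ with $\sigma_i\bar b=\bar b_i$, and put $p_i=\sigma_i(p|_{\bar b})$. We show that $\bigcup_ip_i$ is consistent. Constant sequences then show that $p$ is consistent, and so determines a global type by quantifier elimination. General sequences show that none of its formulas divides over $M$.

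By indiscernibility, any two of the $\bar b_i$ intersect in the set of constant coordinates. The $\sigma_i$ fix this set pointwise, so the $p_i$ agree on it. Let $E=\bigcup_i\bar b_i$. Add a new point $c$ of sort $X$, and let an atomic $L_0$-relation involving $c$ hold exactly when some $p_i$ asserts it. Then $c$ satisfies the $L_0$-part of each $p_i$.

Among the axioms of $U_0$, only (A1) needs checking. Suppose that $H_\tau(x,w,\bar a)\in p_i$ and $H_\tau(x,w,\bar a')\in p_j$. Either $i=j$ or $w$ is a constant coordinate, so $\sigma_i^{-1}w=\sigma_j^{-1}w$. This element is $K_\tau$-related to both $\sigma_i^{-1}\bar a$ and $\sigma_j^{-1}\bar a'$, which are tuples from $A$. By (A2), these two tuples have the same $\tau$-colour $e$. Since $u_e,v\in M$, we get $H_\tau(u_e,v,\bar a)$ and $H_\tau(u_e,v,\bar a')$. By (A1) in $\M$, $D_\tau(\bar a,\bar a')$ fails, as required.

Now extend the circles from $E$ to $Ec$, in the order in which they were introduced. At an index containing $c$ the domain is empty, because $c$ has sort $X$ and no $G(c,w)$ holds. At an index in $E$, insert $c$ if it belongs to the domain: as the last element if the circle is opened, and anywhere otherwise. This gives a model of $U$ extending $E$.

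It remains to see that $c\models p_i$. At an index $(w,\bar a)\subseteq\bar b_i$ with $w\in W$, the point $c$ is in the domain of a test circle exactly when $\bar a\subseteq\sigma_iA$. In that case the circle is opened and $c$ is last. So $c$ satisfies the $L_1$-part of $p_i$. Hence it satisfies no bad formula with parameters in $\bar b_i$. For (B2) this is because $\pi$ is injective on $A$, and for the others it is immediate from the definition of $p$. So $c$ lies in no blocking circle with index in $\bar b_i$, and $c\models p_i$. Embedding $Ec$ into $\M$ over $E$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $M\preceq N$ with $|M|\le\kappa$ and $|N|\le\lambda$. At most $2^{2^\kappa}\le\lambda$ types over $N$ are finitely satisfiable in $M$. By Lemma \ref{lem:upper}, every other member of $S^{\nf}(N,M)$ is the restriction of some $p_{A,\bar J}$ with $|A|<h(\kappa)$. This restriction is determined by $A\cap N$ and the cuts $J_a\cap N$ for $a\in A\cap N$. That leaves at most $\lambda^{<h(\kappa)}$ possibilities for $T_1$, and at most $(\ded\lambda)^{<h(\kappa)}$ for $T_2$.

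Conversely, given $\theta$ and $I$, take $E_0$ and $M$ as above, and a model $N\supseteq ME_0$ of size $\lambda$. By Lemma \ref{lem:lower}, the $\lambda^\theta$ choices of $A$ give distinct members of $S^{\nf}(N,M)$. For $T_2$, fix $A$, and let the $J_a$ range over the downward closures of the cuts of $I$. If $I$ has $\nu$ cuts, this gives $\nu^\theta$ members. Now take the supremum over $I$, using Lemma \ref{lem:arith}(1), and then over $\theta<h(\kappa)$.
\end{proof}

\subsection{Particular sentences}

To finish the proof of (B), we recall the standard sentences with $h_\psi(\kappa)=\theta^+$ for the listed $\theta$. Fix $\alpha<\omega_1$. Take increasing unary predicates $(V_\beta)_{\beta\le\alpha}$, continuous at limits, with $V_\alpha$ the universe. Let $V_0$ be either $P$ or a set enumerated by $\omega$ distinct constants. In the second case let $P$ be empty.

For $\theta=\beth_\alpha(\kappa)$ or $\theta=\beth_\alpha$ respectively, require a binary relation under which distinct elements of $V_{\beta+1}$ code distinct subsets of $V_\beta$. For $\theta=\kappa^{+\alpha}$ or $\theta=\aleph_\alpha$ respectively, require a linear order on $V_{\beta+1}$, and a ternary relation which gives, for each element, an injection of its predecessors into $V_\beta$. In each case the largest model with $|P|\le\kappa$ has size $\theta$.

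\section{On the powers of $\lambda$ and $\ded\lambda$}\label{sec:powers}

Let $\alpha<\beta<\omega_1$. Every strong limit $\lambda$ of cofinality $\aleph_{\alpha+1}$ satisfies $\lambda^{\aleph_\alpha}=\lambda<\lambda^{\aleph_\beta}$. This proves the first half of (C). For the second half we carry out the forcing of \cite[Claim 6.9]{CKS} at many cardinals at once.

\begin{prop}\label{prop:forcing}
It is consistent with ZFC and SSH that for every infinite regular $\mu$ there are arbitrarily large $\lambda$ with
\[
(\ded\lambda)^{<\mu}=\ded\lambda<(\ded\lambda)^\mu .
\]
\end{prop}

\begin{proof}
Work in the constructible universe $\mathbf L$. A \emph{block} for $\mu$ is a pair of strictly increasing sequences $(\theta_i)_{i<\mu}$ and $(\delta_i)_{i<\mu}$ of regular cardinals, with $\mu<\theta_0$ and $\sup_i\theta_i<\delta_0$. Choose a class sequence of blocks, each lying above all the earlier ones, in which every regular $\mu$ is used unboundedly often. Force with the Easton product which adds $\delta_i$ Cohen subsets of $\theta_i$, for all blocks and all $i$. By Easton's theorem \cite[Theorem 15.18]{Jech}, cardinals and cofinalities are preserved, and $2^{\theta_i}=\delta_i$ in the extension. There $0^\#$ does not exist, so SSH holds.

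Fix a block, and put $\lambda=\sup_i\theta_i$ and $\delta=\sup_i\delta_i$. The tree $(2^{<\theta_i})^{\mathbf L}$ has $\theta_i$ nodes, and the Cohen subsets give it $\delta_i$ branches. So $\ded\lambda\ge\delta$. Since $\lambda$ is singular, every cut in an order of size $\lambda$ has a cofinal subset of size $<\lambda$. Hence
\[
\ded\lambda\le\lambda^{<\lambda}\le\sup_i(2^{\theta_i})^{\theta_i}=\delta .
\]
Finally $\cof\delta=\mu$. So $\delta^\mu>\delta$, while $\delta^\nu=\sup_i\delta_i^\nu=\delta$ for $0<\nu<\mu$.
\end{proof}

In this model, given $\alpha<\beta<\omega_1$, take $\mu=\aleph_{\alpha+1}$. For arbitrarily large $\lambda$ we get
\[
(\ded\lambda)^{\aleph_\alpha}<(\ded\lambda)^{\aleph_\beta}\le2^\lambda .
\]
This completes the proof of the Main Theorem. The following questions remain.

\begin{problem}
Can SSH be removed from Theorem \ref{thm:NIP}? Can \eqref{eq:star} be removed from Theorem \ref{thm:ded}?
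\end{problem}

\begin{problem}
Which functions $g$ occur in clause (A)(3)? Is every spectrum above $\ded\lambda$, other than $2^\lambda$, of the form $(\ded\lambda)^{<g(\kappa)}$?
\end{problem}

\end{document}
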